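# Quantum Hypothesis Testing and the Convergence of Statistical Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when weak convergence of quantum statistical experiments, defined by Guţă and Jenčová in terms of Connes cocycles, implies convergence in the Le Cam distance. For a finite parameter set, it does whenever the minimal sufficient algebra of the limit is injective. For sequences of density matrices this condition is also necessary, and it can fail already for pairs of states. As applications we prove strong local asymptotic normality for differentiable families of faithful states on arbitrary $W^*$-algebras, and for clustering Gibbs states of quantum spin systems in any dimension.

## 1 Introduction

Following Le Cam [LC], asymptotic statistics is built on limits of *experiments*, that is, of parametrized families of probability measures. Its basic theorem says that, for a finite parameter set, the likelihood ratios converge in law if and only if the experiments converge in the deficiency distance. The first condition can be checked with a central limit theorem. The second means that the experiments and their limit simulate each other with vanishing error, so that every statistical procedure can be transferred from one to the other.

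Guţă and Jenčová [GJ] carried both notions over to quantum systems, replacing likelihood ratios by Connes cocycles and randomizations by channels. The resulting notions are called *weak* and *strong* convergence. They compared the two under additional hypotheses, and the general quantum form of Le Cam's theorem was left open. We are not aware of a later solution. Strong convergence has instead been proved model by model, through Schur–Weyl duality for identically prepared finite systems [KG, LN] or by reduction to pure states [BGN, GK]. The representation theorem of [FY] transfers measurements from a sequence of models to its Gaussian limit, but does not construct channels.

In this paper we settle the question. The answer depends on the minimal sufficient algebra $\mathfrak M_{\mathcal E}$ of the limit $\mathcal E$, which is the $W^*$-algebra generated by its cocycles. Precise definitions are given in Sections 2 and 3.

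**Theorem 1.1.** *Let $\mathcal E_n$ and $\mathcal E$ be quantum experiments with a finite parameter set.*

1. *$\mathcal E_n\to\mathcal E$ weakly if and only if the optimal success probabilities of all hypothesis tests with a finite dimensional ancilla converge. In particular, strong convergence implies weak convergence.*
2. *If $\mathfrak M_{\mathcal E}$ is injective, then weak convergence to $\mathcal E$ implies strong convergence.*
3. *Suppose that the $\mathcal E_n$ are families of density matrices and that $\mathcal E_n\to\mathcal E$ weakly. Then the convergence is strong if and only if $\mathfrak M_{\mathcal E}$ is injective.*
4. *There is a weakly convergent sequence of pairs of density matrices with no strongly convergent subsequence.*

Abelian algebras are injective, so Part (2) contains the classical theorem. Algebras generated by Weyl operators are also injective, so convergence to a Gaussian limit is always strong. We use this to prove strong local asymptotic normality for i.i.d. states on any $W^*$-algebra, assuming only differentiability in quadratic mean, and for a single copy of an interacting Gibbs state. To our knowledge both results are new.

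Our starting point is the observation of Jakšić, Ogata, Pillet and Seiringer [JOPS] that testing errors on a $W^*$-algebra are controlled from both sides by the spectral measure $\mu_{\nu|\omega}$ of $-\log\Delta_{\nu|\omega}$ in the vector $\Omega_\omega$. For positive normal functionals set
$$D(\nu,\omega)=\inf_{0\le T\le1}\big(\nu(T)+\omega(1-T)\big)=\tfrac12\big(\nu(1)+\omega(1)-\|\nu-\omega\|\big).\tag{1.1}$$

**Proposition 1.2** ([JOPS, Theorem 6.1]). *For faithful normal states $\nu,\omega$, $\lambda>0$ and $s\in[0,1]$,*
$$\int\frac{\lambda\,\mathrm d\mu_{\nu|\omega}(x)}{\lambda+\mathrm e^{x}}\le D(\lambda\nu,\omega)\le\lambda^s\int\mathrm e^{-sx}\,\mathrm d\mu_{\nu|\omega}(x).\tag{1.2}$$

The upper bound is due to Audenaert *et al.* [ACM] for matrices and to Ogata [Og] in general, following an argument of Ozawa.

In [JOPS] these bounds yield error exponents for states that separate exponentially fast. We use them in the opposite regime, where the states do not separate. They give a criterion for contiguity, which ensures that no information is lost in an ultraproduct. Moreover, the left side of (1.2) is a resolvent of the relative modular operator. We show that its matrix-valued version is itself determined by hypothesis tests, and that it determines all moments of the cocycles. Injectivity then allows us to bring channels back from the ultraproduct to the sequence.

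We rely on the modular theory of ultraproducts [Ra, AH] and on Connes' characterization of injectivity [Co]. In the tracial setting, related descriptions of injectivity by ultraproduct embeddings are due to Jung [Ju] and to Atkinson and Kunnawalkam Elayavalli [AK]. Decision problems with an ancilla were used to compare quantum experiments in [Bu, Je]. Our arguments give no rate of convergence, and the channels they produce are not explicit.

The paper is organized as follows. Section 2 collects the results on operator algebras that we need. Section 3 identifies weak convergence with convergence of hypothesis tests. Section 4 contains the quantum form of Le Cam's theorem. The counterexample and the two applications are given in Section 5.

## 2 Algebraic preliminaries

### 2.1 Notation

$W^*$-algebras are taken in standard form, with modular conjugation $J$. Inner products are linear in the second argument. The vector representative of a normal state $\omega$ is $\Omega_\omega$. If $\nu$ and $\omega$ are faithful, the relative modular operator $\Delta_{\nu|\omega}$ is positive and non-singular, $\mathfrak M\Omega_\omega$ is a core for its square root, and
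$$\Delta_{\nu|\omega}^{1/2}x\Omega_\omega=Jx^*\Omega_\nu,\qquad \mathrm d\mu_{\omega|\nu}(x)=\mathrm e^{x}\,\mathrm d\mu_{\nu|\omega}(-x).\tag{2.1}$$
In particular, $\int\mathrm e^{-x}\mathrm d\mu_{\nu|\omega}=1$. The modular group of $\omega$ is denoted by $\sigma^\omega$.

We write u.c.p. for unital completely positive. A *channel* is a normal u.c.p. map. $M_k$ is the algebra of $k\times k$ matrices, with matrix units $e_{ij}$. A matrix $a$ is identified with the functional $\mathrm{Tr}(a\,\cdot\,)$.

An algebra $\mathfrak M\subset\mathcal B(\mathcal H)$ is *injective* if it is the range of a u.c.p. projection on $\mathcal B(\mathcal H)$. Equivalently, u.c.p. maps into $\mathfrak M$ extend to any larger unital $C^*$-algebra. Type I algebras are injective, and so is any algebra generated by an amenable group of unitaries. The algebras $M_k\otimes L(\mathbb F_2)$, where $L(\mathbb F_2)$ is the free group factor, are not.

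We shall use the semidiscreteness of injective algebras in the following form ([Co], [Ta, Chapter XV]). If $\mathfrak M$ is injective, $\omega_1,\dots,\omega_l$ are normal states and $\epsilon>0$, then there are channels $\alpha:\mathfrak M\to M_k$ and $\beta:M_k\to\mathfrak M$ such that
$$\|\omega_j\circ\beta\circ\alpha-\omega_j\|\le\epsilon\qquad(j=1,\dots,l).\tag{2.2}$$

### 2.2 Experiments and sufficiency

Fix a set $\Theta$ with a distinguished point $0$. An *experiment* is a family $\mathcal E=(\mathfrak M,\{\omega_\theta\}_{\theta\in\Theta})$ of faithful normal states. Faithfulness is discussed in Remark 1 of Section 4. We write $\omega=\omega_0$, $\Omega=\Omega_\omega$ and $\Delta_\theta=\Delta_{\omega_\theta|\omega}$.

If $\mathcal F=(\mathfrak N,\{\nu_\theta\})$ is a second family, the *deficiency* and the *Le Cam distance* are
$$\delta(\mathcal E,\mathcal F)=\inf_T\sup_\theta\|\omega_\theta\circ T-\nu_\theta\|,\qquad \mathrm d(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\}.$$
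The infimum runs over channels $T:\mathfrak N\to\mathfrak M$. These definitions do not require faithfulness, and $\mathrm d$ is a pseudometric. We write $\mathrm d_{\mathbb K}$ when $\theta$ is restricted to $\mathbb K\subset\Theta$.

The Connes cocycles of $\mathcal E$ are the unitaries
$$u_t(\theta)=[D\omega_\theta:D\omega]_t=\Delta_\theta^{\mathrm it}\Delta_0^{-\mathrm it}\in\mathfrak M .$$
A *letter* is a symbol $(\theta,t)^{\pm1}$ with $\theta\in\Theta$ and $t\in\mathbb R$. For a word $g$ in these letters, let $u(g)$ be the corresponding product of the $u_t(\theta)^{\pm1}$. The *characteristic function* of $\mathcal E$, called its canonical state in [GJ], is
$$\chi_{\mathcal E}(g)=\omega(u(g)).$$

A sequence $\mathcal E_n=(\mathfrak M_n,\{\omega_{n,\theta}\})$ converges to $\mathcal E$ *weakly* if $\chi_{\mathcal E_n}\to\chi_{\mathcal E}$ pointwise, and *strongly* if $\mathrm d(\mathcal E_n,\mathcal E)\to0$. We write $\omega_n=\omega_{n,0}$.

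The *minimal sufficient algebra* $\mathfrak M_{\mathcal E}$ is the $W^*$-algebra generated by the cocycles. The following facts are known [Pe, JP, GJ].

**Proposition 2.1.**

1. *$\mathfrak M_{\mathcal E}$ is invariant under $\sigma^\omega$, and is the range of a normal conditional expectation that preserves every $\omega_\theta$. Restricting the states to $\mathfrak M_{\mathcal E}$ does not change the cocycles.*
2. *If $\chi_{\mathcal E}=\chi_{\mathcal F}$, there is a $*$-isomorphism $\mathfrak M_{\mathcal E}\to\mathfrak M_{\mathcal F}$ that carries each $\omega_\theta$ to $\nu_\theta$. In particular, $\mathrm d(\mathcal E,\mathcal F)=0$ and both infima are attained.*
3. *A u.c.p. map $R:\mathfrak M_{\mathcal E}\to\mathfrak M_{\mathcal E}$ that preserves every $\omega_\theta$ is the identity.*

We recall the argument for (3). Since $\omega\circ R=\omega$ and $\omega$ is faithful and normal, $R$ is normal. By the mean ergodic theorem [KN], its Cesàro means converge to a normal conditional expectation onto its fixed-point algebra. This expectation preserves every $\omega_\theta$, so its range contains all the cocycles.

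### 2.3 Ultraproducts

Let $\mathcal U$ be a free ultrafilter on $\mathbb N$, and let $\mathfrak M_n$ act in standard form on $\mathcal H_n$. Bounded sequences $x=(x_n)$ with $x_n\in\mathfrak M_n$ act on the ultraproduct of the $\mathcal H_n$. Let $\widetilde{\mathfrak M}$ be the von Neumann algebra they generate. The same construction applied to $M_k\otimes\mathfrak M_n$ gives $M_k\otimes\widetilde{\mathfrak M}$.

**Theorem 2.2** ([Ra]; [AH, Section 3 and Theorem 4.1]).

1. *Every bounded sequence of normal functionals $\phi_n$ defines a normal functional $\tilde\phi$ on $\widetilde{\mathfrak M}$ by $\tilde\phi(x)=\lim_{\mathcal U}\phi_n(x_n)$. One has $\|\tilde\phi\|=\lim_{\mathcal U}\|\phi_n\|$, and all normal functionals on $\widetilde{\mathfrak M}$ arise in this way.*
2. *Let $\omega_n$ be faithful normal states, let $p$ be the support of $\tilde\omega$, and let $\mathcal A$ be the $C^*$-algebra of bounded sequences that commute with $p$. Then $x\mapsto xp$ is a $*$-homomorphism of $\mathcal A$ onto $p\widetilde{\mathfrak M}p$.*
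3. *If $x\in\mathcal A$, then $(\sigma_t^{\omega_n}(x_n))\in\mathcal A$ and $\sigma_t^{\tilde\omega}(xp)=(\sigma_t^{\omega_n}(x_n))p$.*

A u.c.p. map from a finite dimensional $C^*$-algebra into a quotient of a unital $C^*$-algebra has a u.c.p. lifting [CE]. We shall apply this to the quotient map in Part (2) and to its matrix amplifications.

## 3 Hypothesis testing and weak convergence

### 3.1 Contiguity

For sequences of faithful normal states, write $\omega_n\lhd\nu_n$ if
$$\lim_{\lambda\to\infty}\liminf_{n\to\infty}D(\lambda\nu_n,\omega_n)=1 .$$
This is the usual requirement that $\nu_n(T_n)\to0$ forces $\omega_n(T_n)\to0$ for all tests $T_n$. The following lemma extends Le Cam's first lemma and the Hellinger criterion for contiguity [JS, Chapter V].

**Lemma 3.1.** *Let $\mu_n=\mu_{\nu_n|\omega_n}$. The following statements are equivalent.*

1. *$\omega_n\lhd\nu_n$.*
2. *$\lim_{s\downarrow0}\liminf_n\int\mathrm e^{-sx}\mathrm d\mu_n(x)=1$.*
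3. *The sequence $(\mu_n)$ is tight.*

**Proof.** (1)⇒(2). Jensen's inequality gives $\int\mathrm e^{-sx}\mathrm d\mu_n\le1$. The upper bound in (1.2) gives $\int\mathrm e^{-sx}\mathrm d\mu_n\ge\lambda^{-s}D(\lambda\nu_n,\omega_n)$. Let $n\to\infty$, then $s\downarrow0$, and then $\lambda\to\infty$.

(2)⇒(3). The function $1-s+s\mathrm e^{-x}-\mathrm e^{-sx}$ is non-negative. For $s\le1/4$ and $x\ge1/s$ it exceeds $1/3$. Hence
$$\mu_n([1/s,\infty[)\le3\Big(1-\int\mathrm e^{-sx}\mathrm d\mu_n\Big).$$
The other tail is controlled by $\mu_n(]-\infty,-r])\le\mathrm e^{-r}$.

(3)⇒(1). This follows from the lower bound in (1.2) and from $D(\lambda\nu_n,\omega_n)\le1$. □

We call a sequence of experiments *contiguous* if $\omega_n\lhd\omega_{n,\theta}$ and $\omega_{n,\theta}\lhd\omega_n$ for every $\theta$.

### 3.2 Tests with an ancilla

A *decision problem* $a$ consists of self-adjoint matrices $a_{j\theta}\in M_k$, where $j=1,\dots,l$ and $\theta$ runs over a finite subset of $\Theta$. Its value is
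$$B_{\mathcal E}(a)=\sup_P\sum_{j,\theta}(a_{j\theta}\otimes\omega_\theta)(P_j).$$
The supremum runs over measurements, that is, over $P_1,\dots,P_l\ge0$ in $M_k\otimes\mathfrak M$ with $\sum_jP_j=1$.

Adding the same multiple of the identity to all $a_{j\theta}$ changes $B_{\mathcal E}(a)$ by a constant independent of $\mathcal E$. We could therefore require $a_{j\theta}\ge0$. Up to normalization, $B_{\mathcal E}(a)$ is then the optimal probability of identifying one of the $l$ hypotheses $\sum_\theta a_{j\theta}\otimes\omega_\theta$.

Since channels map measurements to measurements,
$$|B_{\mathcal E}(a)-B_{\mathcal F}(a)|\le\mathrm d(\mathcal E,\mathcal F)\sum_{j,\theta}\mathrm{Tr}\,|a_{j\theta}|.\tag{3.1}$$

**Proposition 3.2.** *$B_{\mathcal E}=B_{\mathcal F}$ if and only if $\chi_{\mathcal E}=\chi_{\mathcal F}$.*

The proof combines the representation of forms in [PW] with the linearization trick of [HT]. A similar recovery of moments from matrix norms appears in [dS].

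**Proof.** If $\chi_{\mathcal E}=\chi_{\mathcal F}$, the claim follows from Proposition 2.1 (2) and (3.1). For the converse we show how to compute $\chi_{\mathcal E}$ from $B_{\mathcal E}$. A word involves finitely many parameters, so we may assume that $\Theta$ is finite.

Let $\alpha$ range over $\Theta\cup\{*\}$, and define positive sesquilinear forms on $\mathfrak M$ by
$$q_*(x,y)=\omega(x^*y),\qquad q_\theta(x,y)=\omega_\theta(yx^*).$$
By (2.1), $q_\theta(x,x)=\|\Delta_\theta^{1/2}x\Omega\|^2$. Let $\mathcal K$ be the completion of $\mathfrak M$ for the inner product $\langle\cdot,\cdot\rangle=\sum_\alpha q_\alpha$. Then $q_\alpha(x,y)=\langle x,K_\alpha y\rangle$ for bounded operators $K_\alpha\ge0$ with $\sum_\alpha K_\alpha=1$.

The map $x\mapsto x\Omega$ extends to a contraction $V:\mathcal K\to\mathcal H$ with $V^*V=K_*$. Set $\zeta=V^*\Omega$, so that $\langle\zeta,x\rangle=\omega(x)$.

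*Step 1.* For strictly positive $b_\alpha\in M_k$ and $v\in\mathbb C^k$, let
$$\begin{aligned}Q(b,v)&=\Big\langle v\otimes\zeta,\Big(\sum_\alpha b_\alpha\otimes K_\alpha\Big)^{-1}v\otimes\zeta\Big\rangle\\&=\sup_{x\in\mathfrak M^k}\Big(2\,\mathrm{Re}\sum_i\bar v_i\,\omega(x_i)-\sum_{\alpha,i,j}(b_\alpha)_{ij}\,q_\alpha(x_i,x_j)\Big).\end{aligned}$$
This is the matrix version of the resolvent on the left side of (1.2). We claim that it is determined by $B_{\mathcal E}$.

The substitution $x\mapsto b_*^{-1/2}x$ reduces the claim to the case $b_*=1$. Define two functionals on $M_{k+1}\otimes\mathfrak M$, with indices $0,\dots,k$, by
$$\Phi(Y)=\frac12\sum_{i\ge1}\big(\bar v_i\,\omega(Y_{i0})+v_i\,\omega(Y_{0i})\big),\qquad\Psi(Y)=\omega(Y_{00})+\sum_\theta\sum_{i,j\ge1}(b_\theta)_{ij}\,\omega_\theta(Y_{ji}).$$
$\Phi$ is Hermitian and $\Psi$ is positive.

Let $X$ be self-adjoint with $X_{i0}=x_i$, and suppose that its two diagonal blocks for the splitting $\mathbb C\oplus\mathbb C^k$ vanish. Then $2\Phi(X)-\Psi(X^2)$ is the expression under the supremum. Adding diagonal blocks leaves $\Phi(X)$ unchanged and does not decrease $\Psi(X^2)$. Hence
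$$Q(b,v)=\sup_{X=X^*}\big(2\Phi(X)-\Psi(X^2)\big)=\sup_{l,\;t_1,\dots,t_l\in\mathbb R}\ \sup_P\sum_j(2t_j\Phi-t_j^2\Psi)(P_j).$$
In the second equality, "$\le$" follows by approximating $X$ in norm by operators with finite spectrum. The reverse inequality follows from the Schwarz inequality $(\sum_jt_jP_j)^2\le\sum_jt_j^2P_j$.

The inner supremum is $B_{\mathcal E}(a)$ for a decision problem $a$ that depends only on $b$, $v$ and the $t_j$. This proves the claim.

*Step 2.* Given indices $\alpha_1,\dots,\alpha_r$, define matrices on $\mathbb C^{r+1}$ by
$$c_\alpha=\sum_{i:\,\alpha_i=\alpha}(e_{i-1,i}+e_{i,i-1}),\qquad b_\alpha=1-\epsilon c_\alpha .$$
Then $\sum_\alpha b_\alpha\otimes K_\alpha=1-\epsilon\sum_\alpha c_\alpha\otimes K_\alpha$. The $(0,r)$ entry of $(\sum_\alpha c_\alpha\otimes K_\alpha)^r$ is $K_{\alpha_1}\cdots K_{\alpha_r}$. Expanding $Q$ in powers of $\epsilon$ and polarizing in $v$, we see that $B_{\mathcal E}$ determines all moments $\langle\zeta,K_{\alpha_1}\cdots K_{\alpha_r}\zeta\rangle$.

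*Step 3.* For $\epsilon>0$ set $R_{\theta,\epsilon}=V(K_*+K_\theta+\epsilon)^{-1}V^*$. For $\psi\in\mathcal H$,
$$(\psi|R_{\theta,\epsilon}\psi)=\sup_{x\in\mathfrak M}\Big(2\,\mathrm{Re}(\psi|x\Omega)-\|x\Omega\|^2-\|\Delta_\theta^{1/2}x\Omega\|^2-\epsilon\langle x,x\rangle\Big).$$
Since $\mathfrak M\Omega$ is a core for $\Delta_\theta^{1/2}$, the operators $R_{\theta,\epsilon}$ increase to $R_\theta=(1+\Delta_\theta)^{-1}$ as $\epsilon\downarrow0$. They therefore converge strongly.

Because $V^*V=K_*$ and $V^*\Omega=\zeta$, the numbers $(\Omega|R_{\theta_1,\epsilon}\cdots R_{\theta_r,\epsilon}\Omega)$ are determined by the moments of Step 2. So are their limits $(\Omega|R_{\theta_1}\cdots R_{\theta_r}\Omega)$. These determine the family $\{R_\theta\}$, on the cyclic subspace of $\Omega$, up to a unitary equivalence that preserves $\Omega$. Each $u(g)$ is a product of bounded Borel functions of the $R_\theta$, so $\chi_{\mathcal E}$ is determined. □

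### 3.3 Limit experiments

**Proposition 3.3.** *Let $(\mathcal E_n)$ be contiguous and let $\mathcal U$ be a free ultrafilter. Then the states $\tilde\omega_\theta$ have a common support $p$, so that $\mathcal E_{\mathcal U}=(p\widetilde{\mathfrak M}p,\{\tilde\omega_\theta\})$ is an experiment. Moreover:*

1. *$\chi_{\mathcal E_{\mathcal U}}=\lim_{\mathcal U}\chi_{\mathcal E_n}$.*
2. *$B_{\mathcal E_{\mathcal U}}=\lim_{\mathcal U}B_{\mathcal E_n}$.*
3. *If $\Theta$ is finite and $\mathcal F=(M_k,\{\rho_\theta\})$ is any family of states, then $\mathrm d(\mathcal E_{\mathcal U},\mathcal F)=\lim_{\mathcal U}\mathrm d(\mathcal E_n,\mathcal F)$.*

**Proof.** Let $p_\theta$ be the support of $\tilde\omega_\theta$ and let $p=p_0$. Using the test $1-p_\theta$, then (1.1) and Theorem 2.2 (1), we get
$$\tilde\omega(p_\theta)\ge D(\lambda\tilde\omega_\theta,\tilde\omega)=\lim_{\mathcal U}D(\lambda\omega_{n,\theta},\omega_n).$$
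The right side tends to $1$ as $\lambda\to\infty$, so $p\le p_\theta$. By symmetry, $p=p_\theta$.

(1) On $M_2\otimes\mathfrak M_n$ consider the state $Y\mapsto\frac12(\omega_n(Y_{11})+\omega_{n,\theta}(Y_{22}))$. Its modular group maps $e_{21}\otimes1$ to $e_{21}\otimes u_{n,t}(\theta)$. The ultraproduct of these states has support $1\otimes p$, which commutes with $e_{21}\otimes1$. Theorem 2.2 (3) shows that $(u_{n,t}(\theta))\in\mathcal A$ and that
$$[D\tilde\omega_\theta:D\tilde\omega]_t=(u_{n,t}(\theta))\,p .$$
Multiplying these identities and applying $\tilde\omega$ gives (1).

(2) A sequence of measurements in $M_k\otimes\mathfrak M_n$, compressed by $1\otimes p$, is a measurement in $M_k\otimes p\widetilde{\mathfrak M}p$ with the limiting payoff. Conversely, a measurement in the latter algebra is a u.c.p. map defined on $\mathbb C^l$. It lifts to a sequence of measurements whose payoffs converge to its own.

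(3) The same compression and lifting apply to channels $\beta_n:M_k\to\mathfrak M_n$ and $\beta:M_k\to p\widetilde{\mathfrak M}p$. In both cases $\omega_{n,\theta}\circ\beta_n\to\tilde\omega_\theta\circ\beta$ along $\mathcal U$, and the convergence is in norm because $M_k$ is finite dimensional. Hence $\delta(\mathcal E_{\mathcal U},\mathcal F)=\lim_{\mathcal U}\delta(\mathcal E_n,\mathcal F)$.

We turn to the other deficiency. By Theorem 2.2 (1), channels $\gamma_n:\mathfrak M_n\to M_k$ define a channel $\tilde\gamma:\widetilde{\mathfrak M}\to M_k$ with
$$\|\rho_\theta\circ\tilde\gamma-\tilde\omega_\theta\|=\lim_{\mathcal U}\|\rho_\theta\circ\gamma_n-\omega_{n,\theta}\|.\tag{3.2}$$
The channel $x\mapsto x+\tilde\omega(x)(1-p)$ from $p\widetilde{\mathfrak M}p$ to $\widetilde{\mathfrak M}$ preserves every $\tilde\omega_\theta$. Composing with it gives $\delta(\mathcal F,\mathcal E_{\mathcal U})\le\lim_{\mathcal U}\delta(\mathcal F,\mathcal E_n)$.

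Conversely, let $\gamma:p\widetilde{\mathfrak M}p\to M_k$ be a channel and set $\tilde\gamma(x)=\gamma(pxp)$. The Choi functional $Y\mapsto\sum_{i,j}\tilde\gamma(Y_{ij})_{ij}$ is a positive normal functional on $M_k\otimes\widetilde{\mathfrak M}$. It is therefore represented by a sequence of Hermitian normal functionals $\phi_n$.

We have $\lim_{\mathcal U}\|\phi_n\|=\lim_{\mathcal U}\phi_n(1)$, so the negative parts of the $\phi_n$ tend to zero and can be discarded. The $\phi_n$ are then the Choi functionals of normal completely positive maps $\gamma_n$ that represent $\tilde\gamma$. Since $\gamma_n(1)\to1$, conjugation by $\gamma_n(1)^{-1/2}$ makes them unital, for $n$ in a set belonging to $\mathcal U$, without changing the limit. Now (3.2) gives the reverse inequality. □

**Theorem 3.4.** *$\mathcal E_n\to\mathcal E$ weakly if and only if $B_{\mathcal E_n}(a)\to B_{\mathcal E}(a)$ for every decision problem $a$. In this case $(\mathcal E_n)$ is contiguous and $\chi_{\mathcal E_{\mathcal U}}=\chi_{\mathcal E}$ for every $\mathcal U$.*

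**Proof.** We first show that either condition implies contiguity.

Suppose that $\mathcal E_n\to\mathcal E$ weakly, and let $\mu_n=\mu_{\omega_{n,\theta}|\omega_n}$. Since
$$\omega_n(u_{n,t}(\theta))=\int\mathrm e^{-\mathrm itx}\mathrm d\mu_n(x),$$
Lévy's continuity theorem shows that $\mu_n$ converges weakly to $\mu=\mu_{\omega_\theta|\omega}$. The probability measures $\mathrm e^{-x}\mathrm d\mu_n$ then converge vaguely to the probability measure $\mathrm e^{-x}\mathrm d\mu$. Both sequences are therefore tight, and contiguity follows from (2.1) and Lemma 3.1.

Suppose instead that the values converge. The quantity $1+\lambda-D(\lambda\omega_{n,\theta},\omega_n)$ is the value of a decision problem with $k=1$ and $l=2$. Hence $D(\lambda\omega_{n,\theta},\omega_n)\to D(\lambda\omega_\theta,\omega)$, and this limit tends to $1$ as $\lambda\to\infty$ by (1.2). The same holds with the two states exchanged.

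By Proposition 3.3, the first condition now says that $\chi_{\mathcal E_{\mathcal U}}=\chi_{\mathcal E}$ for all $\mathcal U$. The second says that $B_{\mathcal E_{\mathcal U}}=B_{\mathcal E}$ for all $\mathcal U$. These are equivalent by Proposition 3.2. □

Together with (3.1), this proves Part (1) of Theorem 1.1.

## 4 Le Cam's theorem

**Theorem 4.1.** *Let $\Theta$ be finite and suppose that $\mathcal E_n\to\mathcal E$ weakly.*

1. *If $\mathfrak M_{\mathcal E}$ is injective, then $\mathrm d(\mathcal E_n,\mathcal E)\to0$.*
2. *If every $\mathfrak M_n$ is injective and $\liminf_n\delta(\mathcal E_n,\mathcal E)=0$, then $\mathfrak M_{\mathcal E}$ is injective.*

**Proof.** By Proposition 2.1 (1) we may assume that $\mathfrak M=\mathfrak M_{\mathcal E}$. By Theorem 3.4 and Proposition 2.1 (2), $\mathrm d(\mathcal E_{\mathcal U},\mathcal E)=0$ for every $\mathcal U$.

(1) Given $\epsilon>0$, choose $\alpha$ and $\beta$ as in (2.2) for the states $\omega_\theta$. Set $\mathcal F=(M_k,\{\omega_\theta\circ\beta\})$. Then $\mathrm d(\mathcal E,\mathcal F)\le\epsilon$, and Proposition 3.3 (3) gives
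$$\lim_{\mathcal U}\mathrm d(\mathcal E_n,\mathcal E)\le\lim_{\mathcal U}\mathrm d(\mathcal E_n,\mathcal F)+\epsilon=\mathrm d(\mathcal E_{\mathcal U},\mathcal F)+\epsilon\le2\epsilon .$$
Both $\epsilon$ and $\mathcal U$ are arbitrary, so the statement follows.

(2) Choose $\mathcal U$ and channels $T_n:\mathfrak M\to\mathfrak M_n$ such that $\lim_{\mathcal U}\|\omega_{n,\theta}\circ T_n-\omega_\theta\|=0$ for all $\theta$. Since $\mathfrak M_n$ is injective, $T_n$ extends to a u.c.p. map on $\mathcal B(\mathcal H)$.

By Proposition 2.1 (2) there is a channel $S:p\widetilde{\mathfrak M}p\to\mathfrak M$ with $\omega_\theta\circ S=\tilde\omega_\theta$. Define a u.c.p. map $R:\mathcal B(\mathcal H)\to\mathfrak M$ by
$$R(x)=S\big(p\,(T_n(x))\,p\big).$$
For $x\in\mathfrak M$,
$$\omega_\theta(R(x))=\lim_{\mathcal U}\omega_{n,\theta}(T_n(x))=\omega_\theta(x).$$
By Proposition 2.1 (3), $R$ is the identity on $\mathfrak M$. It is therefore a u.c.p. projection onto $\mathfrak M$. □

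This proves Parts (2) and (3) of Theorem 1.1.

**Corollary 4.2.** *For finite $\Theta$, an experiment $\mathcal E$ is a strong limit of families of states on matrix algebras if and only if $\mathfrak M_{\mathcal E}$ is injective.*

**Proof.** Sufficiency follows from (2.2). For necessity, perturb the approximating states slightly to make them faithful. They then converge weakly by (3.1) and Theorem 3.4, and Theorem 4.1 (2) applies. □

**Remark 1.** For finite $\Theta$, faithfulness is no restriction. Given arbitrary normal states $\omega_\theta$, let $\bar\omega$ be their average and compress the algebra to its support. Let $\mathcal E'$ be the experiment consisting of the reference state $\bar\omega$ and the states $\frac12(\omega_\theta+\bar\omega)$. Then
$$\delta(\mathcal E',\mathcal F')\le\delta(\mathcal E,\mathcal F)\le3\,\delta(\mathcal E',\mathcal F'),$$
and $\mathcal E$ and $\mathcal E'$ have the same decision problems up to a linear change of variables. Theorem 4.1 thus holds for all finite families of normal states, with weak convergence defined by $B_{\mathcal E_n}\to B_{\mathcal E}$ and with $\mathfrak M_{\mathcal E'}$ in place of $\mathfrak M_{\mathcal E}$.

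**Remark 2.** Part (2) needs a hypothesis on the $\mathfrak M_n$, as a constant sequence shows. We do not know whether *every* experiment with non-injective $\mathfrak M_{\mathcal E}$ is the weak limit of a sequence that fails to converge strongly.

## 5 Examples

### 5.1 A pair of states with a free limit

Let $a,b$ generate $\mathbb F_2$. Choose decreasing normal subgroups $N_n$ of finite index with trivial intersection. Let $\pi_n$ be the representation of $\mathbb F_2$ on $\ell^2(\mathbb F_2/N_n)$, and let $\tau_n$ be the normalized trace on this space. Set
$$\rho=\tfrac1{83}\,\mathrm{diag}(1,2,16,64),$$
$$X_n=(e_{12}+e_{23}+e_{34})\otimes1+e_{13}\otimes\pi_n(a)+e_{24}\otimes\pi_n(b)+\text{adjoint}.$$

Let $\mathcal E_n$ be the pair of states whose densities with respect to $\mathrm{Tr}\otimes\tau_n$ are $\rho\otimes1$ and $h_n=\rho\otimes1+X_n/500$. Since $\|X_n\|\le3$, we have $\frac12\omega_n\le\omega_{n,1}\le\frac32\omega_n$. Let $\mathcal E$ be the pair on $M_4\otimes L(\mathbb F_2)$ defined in the same way from the regular representation and the canonical trace $\tau$.

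**Theorem 5.1.** *$\mathcal E_n\to\mathcal E$ weakly. However, there is $c>0$ such that, for every $k$,*
$$\liminf_{n\to\infty}\ \inf_{\mathcal F}\mathrm d(\mathcal E_n,\mathcal F)\ge c,$$
*where $\mathcal F$ runs over all pairs of states on $M_k$. In particular, no subsequence of $(\mathcal E_n)$ is Cauchy for $\mathrm d$.*

**Proof.** We write $\rho$ for $\rho\otimes1$. The cocycles are $h_n^{\mathrm it}\rho^{-\mathrm it}$, and the spectrum of $h_n$ lies in $[1/166,1]$. Hence $h_n^{\mathrm it}$ is approximated by polynomials in $h_n$, uniformly in $n$. Since $\tau_n(\pi_n(g))\to\tau(g)$ for every $g\in\mathbb F_2$, we obtain $\chi_{\mathcal E_n}\to\chi_{\mathcal E}$.

In the limit experiment, the entire function $z\mapsto h^z\rho^{-z}$ takes values in $\mathfrak M_{\mathcal E}$ for imaginary $z$, and hence for all $z$. Taking $z=1$ gives $X\rho^{-1}\in\mathfrak M_{\mathcal E}$.

The algebra $\mathfrak M_{\mathcal E}$ is invariant under $\sigma^\omega_t=\mathrm{Ad}\,\rho^{\mathrm it}$, and the twelve ratios $\rho_{ii}/\rho_{jj}$ with $i\ne j$ are distinct. Separating frequencies shows that every block $e_{ij}\otimes X_{ij}$ belongs to $\mathfrak M_{\mathcal E}$. These blocks generate $M_4\otimes L(\mathbb F_2)$, which is not injective.

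By Corollary 4.2, the distance $c$ from $\mathcal E$ to the set of all pairs of matrix states is positive. Let $\mathcal F_n$ be pairs on a fixed $M_k$, and let $\mathcal F$ be their norm limit along $\mathcal U$. Proposition 3.3 (3) gives
$$\lim_{\mathcal U}\mathrm d(\mathcal E_n,\mathcal F_n)=\mathrm d(\mathcal E,\mathcal F)\ge c .$$
This proves the inequality. A Cauchy subsequence would violate it, with $\mathcal F$ equal to one of its late terms. □

This proves Part (4) of Theorem 1.1. Classically, a pair of measures can be compressed with error $\epsilon$ to a number of outcomes that depends only on $\epsilon$, by rounding the likelihood ratio. Theorem 5.1 shows that pairs of quantum states admit no such bound, even when each state is dominated by twice the other.

### 5.2 Gaussian experiments

From now on $\Theta=\mathbb R^m$. Let $A$ be a positive non-singular self-adjoint operator on a Hilbert space $\mathfrak h$, and let $\theta\mapsto\xi_\theta\in\mathfrak h$ be real linear. Set
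$$f_t(x)=\frac{x^{\mathrm it}-1}{x^{1/2}-1},\qquad\eta_t(\theta)=f_t(A)\xi_\theta .$$
For $-\frac12\le\mathrm{Im}\,t\le0$, the function $f_t$ is bounded and continuous on $]0,\infty[$, with a bound that is locally uniform in $t$. Note that $f_{-\mathrm i/2}=1$.

We replace $\mathfrak h$ by the closed span of the $\eta_t(\theta)$ with $t$ real. This subspace contains the $\xi_\theta$, by analytic continuation. It is invariant under $A^{\mathrm is}$, because $A^{\mathrm is}\eta_t=\eta_{t+s}-\eta_s$.

On the bosonic Fock space over $\mathfrak h$, with vacuum $\Omega_{\rm F}$, let $W(\eta)=\exp(a^*(\eta)-a(\eta))$. The *Gaussian experiment* $\mathcal G(A,\xi)$ consists of the von Neumann algebra generated by the $W(\eta_t(\theta))$ and of the restrictions to it of the coherent states $W(\xi_\theta)\Omega_{\rm F}$.

**Proposition 5.2.** *Let $(\mathcal E_n)$ be contiguous, and suppose that the following two conditions hold.*

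1. *For every $\mathcal U$, the function $\chi=\lim_{\mathcal U}\chi_{\mathcal E_n}$ satisfies*
$$\chi(g_1\cdots g_r)=\prod_j\chi(g_j)\,\exp\Big(-\sum_{i<j}(\eta_i|\eta_j)\Big),\qquad|\chi(g_j)|=\mathrm e^{-\|\eta_j\|^2/2},\tag{5.1}$$
*for all letters $g_j=(\theta_j,t_j)^{\epsilon_j}$, where $\eta_j=\epsilon_j\eta_{t_j}(\theta_j)$.*
2. *For every compact $\mathbb K\subset\mathbb R^m$,*
$$\lim_{\epsilon\downarrow0}\limsup_n\ \sup_{\theta,\theta'\in\mathbb K,\ |\theta-\theta'|\le\epsilon}\|\omega_{n,\theta}-\omega_{n,\theta'}\|=0 .$$

*Then $\mathrm d_{\mathbb K}(\mathcal E_n,\mathcal G(A,\xi))\to0$ for every compact $\mathbb K$.*

**Proof.** Assign to the letter $g_j$ the unitary
$$w(g_j)=\chi(g_j)\,|\chi(g_j)|^{-1}W(\eta_j).$$
Inverse letters are assigned inverse unitaries. By the Weyl relations and (5.1), $(\Omega_{\rm F}|w(g)\Omega_{\rm F})=\chi(g)$ for all words.

The vacuum is cyclic for these unitaries, since the $\eta_t(\theta)$ additively generate a real subspace whose complex span is dense. By Proposition 3.3 (1) and the uniqueness of the GNS representation, we may identify the standard representation of $\mathfrak M_{\mathcal E_{\mathcal U}}$ with the Fock representation, in such a way that $u(g)=w(g)$ and $\Omega=\Omega_{\rm F}$. Then, for real $t$,
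$$\Delta_\theta^{\mathrm it}\Omega=u_t(\theta)\Omega=(\Omega|\Delta_\theta^{\mathrm it}\Omega)\,\mathrm e^{a^*(f_t(A)\xi_\theta)}\Omega .$$
Both sides extend continuously to $-\frac12\le\mathrm{Im}\,t\le0$ and are analytic inside this strip. At $t=-\mathrm i/2$ we find that the vector representative of $\tilde\omega_\theta$ is proportional to $W(\xi_\theta)\Omega$.

Thus the restriction of $\mathcal E_{\mathcal U}$ to its minimal sufficient algebra is isomorphic to $\mathcal G(A,\xi)$. This holds for every $\mathcal U$, so $\mathcal E_n\to\mathcal G(A,\xi)$ weakly.

Weyl operators commute up to phases, so any family of them generates a nilpotent group and hence an injective algebra. Theorem 4.1 (1) therefore gives the statement for finite $\mathbb K$. For compact $\mathbb K$, use the channels obtained for a finite $\epsilon$-net. The additional error is controlled by condition (2) and by the norm continuity of coherent states. □

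### 5.3 Quantum i.i.d. states

Let $\{\omega_\lambda\}_{\lambda\in\mathbb R^m}$ be faithful normal states on an arbitrary $W^*$-algebra $\mathfrak M$, with vector representatives $\Omega_\lambda$.

> **Assumption (DQM).** There is a real linear map $\lambda\mapsto\xi_\lambda$ such that $\Omega_\lambda=\Omega+\xi_\lambda+o(|\lambda|)$ as $\lambda\to0$.

For abelian $\mathfrak M$ this is Le Cam's differentiability in quadratic mean.

**Theorem 5.3.** *Suppose that (DQM) holds, and let $\mathcal E_n$ consist of the states $\omega_{\theta/\sqrt n}^{\otimes n}$. Then $\mathrm d_{\mathbb K}(\mathcal E_n,\mathcal G(\Delta_0,\xi))\to0$ for every compact $\mathbb K$.*

**Proof.** Put $\lambda=\theta/\sqrt n$. By (2.1), $\Delta_\lambda^{1/2}\to\Delta_0^{1/2}$ on the common core $\mathfrak M\Omega$, and hence in the strong resolvent sense. Since $\Delta_0$ is non-singular, $f(\Delta_\lambda)\to f(\Delta_0)$ strongly for every bounded continuous $f$ on $]0,\infty[$. In particular, $u_t(\lambda)$ and its adjoint tend strongly to $1$.

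From $(\Delta_\lambda^{1/2}-1)\Omega=\Omega_\lambda-\Omega$ we obtain
$$\sqrt n\,(u_t(\lambda)-1)\Omega=f_t(\Delta_\lambda)\sqrt n\,(\Omega_\lambda-\Omega)\to\eta_t(\theta).$$
Multiplying by $-u_t(\lambda)^*$ gives $\sqrt n\,(u_t(\lambda)^*-1)\Omega\to-\eta_t(\theta)$.

For $0\le\mathrm{Re}\,z\le1$, the function
$$k_z(x)=\frac{x^z-1-z(x-1)}{(x^{1/2}-1)^2}$$
is bounded and continuous on $]0,\infty[$. Since $\|\Delta_\lambda^{1/2}\Omega\|=\|\Omega\|=1$,
$$n\big((\Omega|\Delta_\lambda^z\Omega)-1\big)=n\big(\Omega_\lambda-\Omega\,\big|\,k_z(\Delta_\lambda)(\Omega_\lambda-\Omega)\big)\to(\xi_\theta|k_z(\Delta_0)\xi_\theta).\tag{5.2}$$

For $s\in[0,1]$ the functions $k_s$ are uniformly bounded, and they tend to zero pointwise as $s\to0$ and as $s\to1$. The integral in Lemma 3.1 (2) equals $(\Omega|\Delta_\lambda^s\Omega)^n$. Contiguity therefore follows from (5.2), Lemma 3.1 and (2.1).

Let $U_j$ be the single-copy unitary associated with the letter $g_j$, at the parameter $\theta_j/\sqrt n$. By (5.2), $n(\omega(U_j)-1)$ has a limit $c_j$. Unitarity gives $\mathrm{Re}\,c_j=-\frac12\|\eta_j\|^2$. Moreover,
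$$\omega(U_1\cdots U_r)-1=\sum_j(\omega(U_j)-1)+\sum_j\big(((U_1\cdots U_{j-1})^*-1)\Omega\,\big|\,(U_j-1)\Omega\big).$$
By telescoping, $\sqrt n\,((U_1\cdots U_{j-1})^*-1)\Omega\to-\sum_{i<j}\eta_i$. Hence
$$\chi_{\mathcal E_n}(g_1\cdots g_r)=\omega(U_1\cdots U_r)^n\to\exp\Big(\sum_jc_j-\sum_{i<j}(\eta_i|\eta_j)\Big),$$
which is (5.1).

Finally, inner products of vector representatives are non-negative, and so
$$\|\omega_\lambda^{\otimes n}-\omega_{\lambda'}^{\otimes n}\|\le2\sqrt n\,\|\Omega_\lambda-\Omega_{\lambda'}\|.$$
With (DQM), this gives condition (2) of Proposition 5.2. □

### 5.4 Quantum spin systems

Let $\Lambda_n\subset\mathbb Z^d$ be boxes of volume $N=|\Lambda_n|\to\infty$, with a finite dimensional spin at each site. Let $H_n$ and $V_{n,1},\dots,V_{n,m}$ be sums over $x\in\Lambda_n$ of self-adjoint terms supported near $x$. The norms and ranges of these terms are bounded uniformly in $n$ and $x$. The inverse temperature is absorbed into $H_n$. Set
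$$\rho_{n,\lambda}=\frac{\mathrm e^{-H_n+\lambda\cdot V_n}}{\mathrm{Tr}\,\mathrm e^{-H_n+\lambda\cdot V_n}},\qquad\omega_{n,\theta}=\rho_{n,\theta/\sqrt N},\qquad F_{n,\theta}=\frac{\theta\cdot V_n-\omega_n(\theta\cdot V_n)}{\sqrt N}.$$
The experiment $\mathcal E_n=\{\omega_{n,\theta}\}$ describes the estimation of the couplings from one copy of the Gibbs state.

> **Assumption (SS1).** There are $\lambda_0,c,\kappa>0$ such that, for all $n$, all $|\lambda|\le\lambda_0$, and all operators $O,O'$ supported in $X,Y\subset\Lambda_n$,
> $$|\rho_{n,\lambda}(OO')-\rho_{n,\lambda}(O)\rho_{n,\lambda}(O')|\le c\,(|X||Y|)^\kappa\|O\|\|O'\|\,\mathrm e^{-\mathrm{dist}(X,Y)/c}.$$

> **Assumption (SS2).** The limit $C_{\theta\theta'}(t)=\lim_n\omega_n\big(F_{n,\theta}\,\sigma_t^{\omega_n}(F_{n,\theta'})\big)$ exists for all $\theta,\theta'$ and $t$.

(SS1) holds in every dimension at sufficiently high temperature [KGK]. It implies that $F_{n,\theta}$ and $\mathrm i[H_n,F_{n,\theta}]$ have bounded variances. The functions in (SS2) are therefore uniformly bounded and uniformly Lipschitz in $t$. In particular, (SS2) always holds along a subsequence.

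The function $C$ is continuous and positive definite. Hence $C_{\theta\theta'}(t)=(v_\theta|A^{\mathrm it}v_{\theta'})$ for a positive non-singular operator $A$ and vectors $v_\theta$ that depend linearly on $\theta$. By (2.1), $\|\Delta_{\omega_n|\omega_n}^{1/2}F_{n,\theta}\Omega_{\omega_n}\|^2=\omega_n(F_{n,\theta}^2)$, which is bounded. Fatou's lemma then gives $v_\theta\in\mathrm{Dom}\,A^{1/2}$. Set
$$\xi_\theta=\int_0^{1/2}A^sv_\theta\,\mathrm ds,\qquad\text{so that}\qquad\eta_t(\theta)=\mathrm i\int_0^tA^{\mathrm is}v_\theta\,\mathrm ds .$$

**Theorem 5.4.** *Suppose that (SS1) and (SS2) hold. Then $\mathrm d_{\mathbb K}(\mathcal E_n,\mathcal G(A,\xi))\to0$ for every compact $\mathbb K$.*

Thus there are channels, independent of $\theta$, that convert the Gibbs states into Gaussian states of a Bose field and back, with vanishing error in trace norm. The central limit theorem of [GVV] identifies such a field through expectation values only. The computation in Step 2 below adapts Bolthausen's method [Bo].

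**Proof.** *Step 1.* Let $z_n(\theta)=\log\mathrm{Tr}\exp(\log\omega_n+F_{n,\theta})$. Then $z_n(0)=0$ and $\nabla z_n(0)=0$. The Hessian of $z_n$ is the Duhamel covariance of the fluctuation operators in the state $\omega_{n,\theta}$, which is dominated by their ordinary covariance. By (SS1) it is bounded, uniformly in $n$ and in $|\theta|\le\lambda_0\sqrt N$.

Hence $z_n(\theta)$ is bounded in $n$, and on this ball the relative entropy satisfies
$$\mathrm{Tr}\,\omega_{n,\theta}(\log\omega_{n,\theta}-\log\omega_{n,\theta'})=z_n(\theta')-z_n(\theta)-\nabla z_n(\theta)\cdot(\theta'-\theta)\le\mathrm{const}\,|\theta-\theta'|^2 .$$
Pinsker's inequality gives condition (2) of Proposition 5.2. Jensen's inequality gives
$$\int\mathrm e^{-sx}\mathrm d\mu_{\nu|\omega}(x)\ge\exp\big(-s\,\mathrm{Tr}\,\omega(\log\omega-\log\nu)\big),$$
so contiguity follows from Lemma 3.1.

*Step 2.* We have $u_{n,t}(\theta)=\mathrm e^{-\mathrm itz_n(\theta)}\Gamma_t$, where $\Gamma_0=1$ and $\partial_t\Gamma_t=\mathrm i\Gamma_t\,\sigma_t^{\omega_n}(F_{n,\theta})$. Consequently, up to the phases $\mathrm e^{\mp\mathrm itz_n(\theta)}$, the unitary of a given word is $U(0,L)$, where
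$$\partial_rU(r',r)=\mathrm iU(r',r)G(r),\qquad U(r',r')=1,\qquad G(r)=\epsilon(r)\,\sigma^{\omega_n}_{s(r)}(F_{n,\theta(r)}).$$
The piecewise continuous functions $\epsilon(r)=\pm1$, $s(r)$ and $\theta(r)$ on $[0,L]$ depend only on the word. A letter $(\theta,t)$ corresponds to $s$ running from $0$ to $t$, and its inverse to $s$ running from $t$ to $0$. In both cases $\epsilon=s'$.

Set $v(r)=\epsilon(r)A^{\mathrm is(r)}v_{\theta(r)}$. We claim that
$$\omega_n(U(0,L))\to\exp\Big(-\int_{0<r'<r<L}(v(r')|v(r))\,\mathrm dr'\,\mathrm dr\Big).\tag{5.3}$$
The integral of $\mathrm iv(r)$ over the interval belonging to the $j$-th letter is $\eta_j$. Since $z_n(\theta)$ is bounded, (5.3) implies (5.1) along every ultrafilter. It therefore suffices to prove (5.3).

Let $\ell=(\log N)^2$. By the Lieb–Robinson bound [LR], at the cost of an error $O(N^{-1})$ in norm, we may replace $G(r)$ by $N^{-1/2}\sum_xg_x(r)$. Here the $g_x(r)$ are self-adjoint and uniformly bounded, satisfy $\omega_n(g_x(r))=0$, and are supported within distance $\ell$ of $x$. Let
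$$G_x(r)=N^{-1/2}\sum_{|y-x|\le3\ell}g_y(r),$$
and let $U_x$ be the propagator generated by $G-G_x$. The supports of $U_x$ and $g_x(r)$ are at distance at least $\ell$. By (SS1),
$$\omega_n(U_x(0,r)g_x(r))=O(N^{-2}).\tag{5.4}$$

Duhamel's formula reads
$$U(0,r)-U_x(0,r)=\mathrm i\int_0^rU(0,r')G_x(r')U_x(r',r)\,\mathrm dr' .$$
Both $\|G_x\|$ and $\|U-U_x\|$ are $O(N^{-1/2}\ell^d)$. Only $O(\ell^d)$ terms of $G$ overlap $G_x$, so $\|[G_x(r'),U(r',r)]\|=O(N^{-1}\ell^{2d})$. Hence
$$U(0,r)=U_x(0,r)+\mathrm iU(0,r)\int_0^rG_x(r')\,\mathrm dr'+O(N^{-1}\ell^{2d}).$$

Multiply on the right by $N^{-1/2}g_x(r)$, sum over $x$, and use (5.4). This gives
$$\omega_n(U(0,r)G(r))=\mathrm i\int_0^r\omega_n\big(U(0,r)Y(r',r)\big)\,\mathrm dr'+o(1),\qquad Y(r',r)=N^{-1/2}\sum_xG_x(r')g_x(r).$$

The operator $Y$ is a sum of $N$ terms of norm $O(N^{-1}\ell^d)$, each supported within distance $4\ell$ of a site. By (SS1), its variance is $O(N^{-1}\ell^{3d})$, and $\omega_n(Y(r',r))=\omega_n(G(r')G(r))+o(1)$. By the Cauchy–Schwarz inequality we may replace $Y$ by its mean. Thus $y_n(r)=\omega_n(U(0,r))$ satisfies
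$$y_n'(r)=-y_n(r)\int_0^r\omega_n(G(r')G(r))\,\mathrm dr'+o(1),\qquad y_n(0)=1,$$
uniformly in $r\in[0,L]$. By (SS2), the integrand converges boundedly to $(v(r')|v(r))$. Gronwall's inequality now gives (5.3), and Proposition 5.2 completes the proof. □
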